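\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\CO}{\mathsf{CO}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\uu}{\boldsymbol{u}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

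\begin{document}

\title[Conformally homogeneous spaces and Weyl connections]{Locally conformally homogeneous Lorentzian spaces via an invariant Weyl connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Leistner, Mehidi and Zeghib: if the local conformal transformations of a Lorentzian manifold of dimension at least $3$ act transitively and preserve no metric in the conformal class, then the manifold is conformally flat or modeled on a homogeneous plane wave. In the non-flat case, we show that the conformal curvature determines a weighted null one-form, which is parallel for a unique Weyl connection. The plane wave is then read off from the curvature of this connection. We use neither Gromov's theory of rigid transformations nor the Lie algebra of conformal vector fields.
\end{abstract}

\maketitle

\tableofcontents

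\section{Introduction}

A group of conformal transformations is \textit{essential} if it leaves no metric in the conformal class invariant. By the solution of the Lichnerowicz conjecture \cite{LF71,Obata71,Alekseevskii72,Ferrand96}, a Riemannian manifold with such a group is conformal to the sphere or to Euclidean space. Lorentzian geometry offers many more examples. The basic ones are the plane waves
\begin{equation}\label{pw}
g=2\,\dd t\,\dd v+\x^\top Q(t)\x\ \dd t^2+\dd\x^\top\dd\x,\qquad (t,v,\x)\in\R\times\R\times\R^n,
\end{equation}
with $Q(t)$ symmetric, on which the homotheties $(t,v,\x)\mapsto(t,c^2v,c\x)$ form an essential group.

Under homogeneity assumptions, plane waves account for all the examples that are not conformally flat. Alekseevsky and Galaev \cite{AG25} proved this for simply connected manifolds with a transitive essential group, following work of Alekseevsky \cite{Alekseevsky17} in dimension four. Leistner, Mehidi and Zeghib then obtained the following local version \cite[Theorem 1.1]{LMZ}. The purpose of this article is to give a simpler proof of it.

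\begin{theorem}\label{maintheo}
Let $(M,g)$ be a Lorentzian manifold of dimension at least $3$, and suppose that the pseudo-group $\PP$ of all conformal diffeomorphisms between open subsets of $M$ is transitive. Then one of the following holds:
\begin{enumerate}
\item Some metric in the conformal class $[g]$ is invariant under $\PP$.
\item $(M,g)$ is conformally flat.
\item $(M,[g])$ is modeled on $(\Conf(X),X)$ for a homogeneous plane wave $X$. In particular, it is locally conformal to an isometrically homogeneous plane wave.
\end{enumerate}
\end{theorem}

The proofs in \cite{AG25} and \cite{LMZ} decompose the Lie algebra of conformal vector fields under a suitable element of the isotropy algebra. In \cite{LMZ}, this element and the structure of the isotropy come from Gromov's theory, the Jordan decomposition in algebraic groups, and theorems of Frances--Melnick and Di Scala--Olmos. An analysis of six cases then produces a Heisenberg algebra of Killing fields, which is shown to characterize plane waves. Finally, the model $X$ is obtained from the description of conformal vector fields in \cite{HS} and from theorems of Mostow and Malcev.

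We need none of these steps, because we work with invariant tensors instead of vector fields. If (1) fails, then the value of any invariant tensor at a point is fixed by a linear conformal map that is not an isometry. This is elementary, and we never need to know whether that map comes from a local conformal transformation. We apply this observation three times. Applied to the Weyl or Cotton tensor, it gives an invariant weighted null one-form $\theta$ (Section~\ref{sec-stab}). Applied to the derivative of $\theta$, it gives a unique Weyl connection $D$ with $D\theta=0$. Applied to the curvature of $D$, it gives the defining equations of a plane wave, once a trace computation has excluded one exceptional weight (Section~\ref{sec-parallel}). As $D$ is canonical, all local conformal transformations are homotheties of this plane wave, and the model $X$ is found by solving a linear ODE (Section~\ref{sec-homotheties}).

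\bigskip

Several ingredients have precedents. The comparison of eigenvalues of a non-isometric linear map is central to both \cite{AG25} and \cite{LMZ}, and it was applied to the four-dimensional Weyl tensor in \cite{Alekseevsky17}. Our degrees are the boost weights of \cite{CMPP}, and the direction of $\theta$ is the familiar aligned null direction of a Weyl tensor of type III or N. The exceptional weight also occurs in \cite{AG25}. There too it leads to a locally symmetric Weyl connection, which is treated with the help of a result of \cite{DGS}. For Weyl connections with parallel weighted forms see \cite{BM}, and for Weyl connections built from the Weyl tensor see \cite{GHV} and its references. The models $X$ are those of Blau and O'Loughlin \cite{BO}. What we believe to be new is the construction of $D$ from $\theta$ in this setting, and the resulting route to Theorem~\ref{maintheo}.

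\section{Terminology}\label{sec-term}

Everything is smooth, and $M$ is connected of dimension $n+2\ge3$. As in \cite{LMZ}, we call $(M,g)$ \textit{locally conformally homogeneous} if $\PP$ is transitive, and \textit{weakly essential} if $\PP$ preserves no metric in $[g]$. It is \textit{modeled on} $(\Conf(X),X)$ if it has an atlas of conformal charts with values in $X$ whose transition maps are locally restrictions of elements of $\Conf(X)$.

A \textit{$k$-tensor of weight $w$} assigns to each metric $g$ in the conformal class a covariant $k$-tensor $T_g$, in such a way that $T_{s^2g}=s^wT_g$ for positive functions $s$. It is \textit{invariant} if $f^*(T_g)=T_{f^*g}$ for all $f\in\PP$. We drop the subscript when $g$ is understood. Weighted tensors are sections of vector bundles associated with the principal $\CO(1,n+1)$-bundle $\F$ of conformal frames. We write elements of $\CO(T_pM)$ as $a=\lambda A$, with $\lambda>0$ and $A\in\Or(T_pM)$. Such an element acts on tensors of weight $w$ at $p$ by $T\mapsto\lambda^{-w}a^*T$.

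We denote by $C$ the Weyl tensor ($k=4$, $w=2$) if $n\ge2$, and the Cotton tensor ($k=3$, $w=0$) if $n=1$. It is invariant. By the Weyl--Schouten theorem, it vanishes identically if and only if $(M,g)$ is conformally flat.

Let $\nabla$ be the Levi-Civita connection of $g$. The \textit{Weyl connections}, that is, the torsion-free connections preserving $[g]$, are given by
\[
D_YZ=\nabla_YZ+\Upsilon(Y)Z+\Upsilon(Z)Y-g(Y,Z)\Upsilon^\sharp,
\]
where $\Upsilon$ is a one-form. If $T$ has weight $w$, so has its derivative, given by $(DT)_g=D(T_g)+w\,\Upsilon\otimes T_g$. The curvature $R(Y,Z)=[D_Y,D_Z]-D_{[Y,Z]}$ takes values in $\co(TM)$, and we identify it with the $4$-tensor $g(R(\cdot,\cdot)\cdot,\cdot)$ of weight $2$. We have $\tr R(Y,Z)=(n+2)\,\dd\Upsilon(Y,Z)$. So if $\tr R=0$, then $D$ is locally the Levi-Civita connection of a metric in $[g]$.

A \textit{null frame} is a basis $(\xi,e_1,\dots,e_n,U)$ of $T_pM$ in which $\xi$ and $U$ are null, $g(\xi,U)=1$, and the $e_i$ are an orthonormal basis of $E=\{\xi,U\}^\perp$. We give $\xi$, $e_i$, $U$ the \textit{degrees} $1$, $0$, $-1$. The degree of a component $T(Y_1,\dots,Y_k)$ is the sum of the degrees of the frame vectors $Y_j$. We say that $T$ \textit{has degree $d$} if all its components of other degrees vanish; for $d\notin\mathbb Z$ this means $T=0$. The \textit{norm} of $T$ in the frame is the Euclidean norm of its array of components.

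\section{Plane waves}

\subsection{Basic properties of plane waves}\label{sec-basic}
The facts in this subsection are classical, see for instance \cite{BO,GL16}. A \textit{plane wave} is a non-flat Lorentzian manifold with a parallel null vector field $\xi$ such that
\begin{equation}\label{pwdef}
R(Y,Z)=0\quad\text{and}\quad\nabla_YR=0\qquad\text{for all }Y,Z\in\xi^\perp.
\end{equation}

\begin{lemma}\label{Brinkmann-lem}
Every point of a plane wave is the origin of coordinates in which the metric has the form \eqref{pw} and $g(\xi,\cdot)=\dd t$.
\end{lemma}

\begin{proof}
We use null Fermi coordinates, as in \cite{BFW}. Take a geodesic $\gamma$ starting at the point, with a parallel null frame $(\xi,e_i,U=\dot\gamma)$ along it, and put $Q_{ij}(t)=g(R(U,e_i)U,e_j)|_{\gamma(t)}$. Define coordinates by $(t,v,\x)\mapsto\exp_{\gamma(t)}Y$, where $Y=v\xi+\sum x^ie_i$. Transport the frame along the geodesic $s\mapsto\exp_{\gamma(t)}(sY)$. By \eqref{pwdef} and the symmetries of $R$, we have $R(U,Y)Y=-(\x^\top Q(t)\x)\,\xi$ along this geodesic. Hence $\partial_v$, $\partial_{x^i}$, $\partial_t$ are the values at $s=1$ of the Jacobi fields $s\xi$, $se_i$, $U+\frac12s^2(\x^\top Q(t)\x)\,\xi$. Their scalar products give \eqref{pw}.
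\end{proof}

For the metric \eqref{pw}, the two-forms $\omega^i=\dd t\wedge\dd x^i$ are parallel, and
\begin{equation}\label{pwcurv}
R=\sum_{i,j}Q_{ij}(t)\,\omega^i\otimes\omega^j.
\end{equation}
For $S$ symmetric and $F\in\so(n)$, let $X_{S,F}$ be $\R^{n+2}$ with the metric \eqref{pw} given by $Q(t)=\e^{tF}S\e^{-tF}$. Besides the homotheties $(t,v,\x)\mapsto(t,c^2v,c\x)$, it has the isometries
\begin{equation}\label{isom}
\begin{aligned}
(t,v,\x)&\longmapsto(t+t_0,\ v+v_0,\ \e^{t_0F}\x),\\
h_{\uu}:(t,v,\x)&\longmapsto\big(t,\ v-\dot{\uu}^\top(\x+\tfrac12\uu),\ \x+\uu\big),
\end{aligned}
\end{equation}
where $\uu=\uu(t)$ solves $\ddot{\uu}=Q\uu$. These preserve $\dd t$ and generate a transitive group, so $X_{S,F}$ is homogeneous.

\subsection{Determining a plane wave by its homotheties}\label{sec-homotheties}
Call a homothety of a metric \eqref{pw} \textit{admissible} if it is defined on a connected open set and preserves $\dd t$ up to sign.

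\begin{proposition}\label{model-prop}
Let $g$ be a metric \eqref{pw} on an open box $\Omega$ centered at the origin.
\begin{enumerate}
\item If the admissible homotheties act transitively on $\Omega$, then $(\Omega,g)$ is an open subset of some $X_{S,F}$.
\item Every admissible homothety between open subsets of $X_{S,F}$ is the restriction of a global homothety.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be admissible, with $f^*g=c^2g$ and $t\circ f=\varepsilon t+s$, where $\varepsilon=\pm1$. It induces a similarity of ratio $c$ on $\xi^\perp/\R\xi$, so $f^*\omega^i=\varepsilon c\sum_jL_{ij}\omega^j$ with $L$ orthogonal. The matrix $L$ is constant because the $\omega^i$ are parallel. Now $f^*R=c^2R$ and \eqref{pwcurv} give, on the domain of $f$,
\begin{equation}\label{conj}
Q(\varepsilon t+s)=L\,Q(t)\,L^{-1}.
\end{equation}

(1) We use a stabilization argument in the manner of Singer \cite{Singer}. Apply \eqref{conj} to homotheties sending the origin to the points $(s,0,0)$. It shows that, for each $k$, the curve $q_k=(Q,\dot Q,\dots,Q^{(k)})$ lies in the union of two orbits of $\Or(n)$, acting by simultaneous conjugation. Orbits are compact and the curve is connected, so it lies in one orbit. Its velocity at $0$ is tangent to that orbit, which means that the affine space
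\[
\big\{F\in\so(n)\ :\ Q^{(j+1)}(0)=[F,Q^{(j)}(0)]\ \text{ for }0\le j\le k\big\}
\]
is non-empty. These spaces decrease with $k$, so they have a common element $F$. With $S=Q(0)$, we get $Q^{(j)}(0)=\ad_F^jS$ for all $j$.

Let $\chi$ be the characteristic polynomial of $\ad_F$ on symmetric matrices. Then $\chi(\frac{\dd}{\dd t})Q$ vanishes at $0$. It therefore vanishes at every $t$, since $q_k(t)$ is conjugate to $q_k(0)$. Thus $Q(t)$ and $\e^{tF}S\e^{-tF}$ solve the same linear ODE with the same initial data, and they coincide.

(2) After composing with the global maps of Section~\ref{sec-basic}, we may assume that $f$ is an isometry fixing the origin. Then \eqref{conj} holds with $s=0$, and for all $t$ by analyticity. So $(t,v,\x)\mapsto(\varepsilon t,\varepsilon v,L\x)$ is a global isometry. Composing with its inverse, we may assume that $\dd f_0$ fixes $\xi$ and is the identity on $\xi^\perp/\R\xi$. Such a linear isometry is determined by the $\x$-component $\boldsymbol z$ of the image of $\partial_t$. Hence $f$ has the same $1$-jet at the origin as $h_{\uu}$, where $\uu(0)=0$ and $\dot{\uu}(0)=\boldsymbol z$. Its domain being connected, $f$ is a restriction of $h_{\uu}$.
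\end{proof}

\section{Stabilizers and reductions}\label{sec-stab}

In this section and the next, $(M,g)$ is locally conformally homogeneous, weakly essential, and not conformally flat.

\subsection{Stabilizers of invariant sections}
Let $N$ be a manifold on which $\CO(1,n+1)$ acts. A section of the associated bundle with fiber $N$ is the same as an equivariant map $\sigma:\F\to N$. A finite family of weighted tensors is an example. The next lemma is the usual reduction of the structure group.

\begin{lemma}\label{stab-lem}
Let $\sigma$ be a $\PP$-invariant section of a bundle associated with $\F$.
\begin{enumerate}
\item For each $z\in\sigma(\F)$, there is near every point a smooth conformal frame field along which $\sigma=z$.
\item For each $p\in M$, the value $\sigma_p$ is fixed by some $\lambda A\in\CO(T_pM)$ with $\lambda>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Together, $\PP$ and $\CO(1,n+1)$ act transitively on $\F$. So $\sigma$ has constant rank, and $\B=\sigma^{-1}(z)$ is a $\PP$-invariant submanifold. The projection $\B\to M$ is onto, and its fibers are the orbits of the stabilizer $H$ of $z$. Together, $\PP$ and $H$ act transitively on $\B$. So the projection also has constant rank, and hence is a submersion. Its local sections give (1).

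If $H\subset\Or(1,n+1)$, then the frames in $\B$ are orthonormal for a unique metric in $[g]$. This metric is $\PP$-invariant, and it is smooth by (1), contrary to weak essentiality. So $H\not\subset\Or(1,n+1)$. A frame of $\B$ at $p$ identifies $H$ with the stabilizer of $\sigma_p$, and (2) follows, after passing to an inverse if necessary.
\end{proof}

\begin{lemma}\label{degree-lem}
Let $a=\lambda A\in\CO(T_pM)$ with $\lambda>1$. Suppose that $A$ has an eigenvalue $\mu$ with $|\mu|=\lambda^b$, where $b>0$. Then $\mu$ is real, and any eigenvector $\xi$ for $\mu$ is the first vector of a null frame with the following property. The action of $a$ on $k$-tensors of weight $w$ preserves degrees, and in degree $d$ it multiplies norms by
\[
\lambda^{k-w+bd}.
\]
In particular, a tensor fixed by $a$ has degree $(w-k)/b$.
\end{lemma}

\begin{proof}
A complex eigenvector $\zeta$ for $\mu$ satisfies $g(\zeta,\zeta)=g(\zeta,\bar\zeta)=0$. Its real and imaginary parts thus span a totally null subspace, which must be a line. So $\mu$ is real and $\xi$ is null. Since $A$ is orthogonal, $\mu^{-1}$ is also an eigenvalue. It has a null eigenvector $U$, which we scale so that $g(\xi,U)=1$. Then $a\xi=\pm\lambda^{1+b}\xi$ and $aU=\pm\lambda^{1-b}U$, while $a$ is $\lambda$ times an isometry on the Euclidean space $E=\{\xi,U\}^\perp$. The claim follows.
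\end{proof}

\subsection{A canonical null one-form}

\begin{proposition}\label{theta-prop}
For some $b>0$, there is a nowhere vanishing null one-form $\theta$ of weight $1-b$ on $M$, defined up to sign and invariant up to sign.
\end{proposition}

\begin{proof}
By homogeneity, $C$ vanishes nowhere. Let $r=k-w\in\{2,3\}$, where $k$ and $w$ are the rank and the weight of $C$. Fix $p\in M$. Lemma~\ref{stab-lem} gives $\lambda>1$ and $A\in\Or(T_pM)$ with $A^*C_p=\lambda^{-r}C_p$. So the eigenvalues of $A$ are not all of modulus one. As $|\det A|=1$, one of them has modulus $\lambda^b$ with $b>0$. By Lemma~\ref{degree-lem}, $C_p$ has degree $d=-r/b<0$ in some null frame.

Call a null frame, at any point, \textit{adapted} to $g$ if $C_g$ has degree $d$ and norm $1$ in it. Replacing $(\xi,U)$ by $(s\xi,s^{-1}U)$ multiplies the norm by $|s|^d$, so there is an adapted frame at $p$. If $(\xi,e_i,U)$ is adapted to $g$, then
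\begin{equation}\label{rescale}
(s^{-1-b}\xi,\ s^{-1}e_i,\ s^{-1+b}U)\quad\text{is adapted to }s^2g,
\end{equation}
because the components of degree $d$ are multiplied by $s^{w-k-bd}=1$. Together with Lemma~\ref{stab-lem}(1), this gives smooth adapted frames near every point.

We claim that two frames $(\xi,e_i,U)$ and $(\xi',e_i',U')$ adapted to $g$ at the same point satisfy $\xi'=\pm\xi$. Null frames with proportional first vectors define the same flag $\R\xi\subset\xi^\perp$. So each vector of one is a combination of vectors of equal or higher degree of the other. Consequently, in any null frame starting with a multiple of $\xi$ or of $\xi'$, the non-zero components of $C$ have degree at most $d$.

If $\xi$ and $\xi'$ were independent, there would be null frames $(\xi,e_i'',c\xi')$ and $(c\xi',e_i'',\xi)$. A non-zero component of $C$ would have negative degree in both. This is impossible, as its two degrees are opposite. Hence $\xi'=s\xi$. Then $U'\equiv s^{-1}U$ modulo $\xi^\perp$, and modulo $\xi$ the $e_i'$ are an orthogonal transform of the $e_i$. Since $C$ has no components of degree greater than $d$, its norms in the two frames differ by the factor $|s|^d$. So $s=\pm1$, as claimed.

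We may therefore define $\theta_g=g(\xi,\cdot)$, up to sign, from any adapted frame. It has weight $1-b$ by \eqref{rescale}. It is invariant up to sign because $f\in\PP$ maps frames adapted to $f^*g$ to frames adapted to $g$.
\end{proof}

From now on we fix $b$ and $\theta$, choose the sign of $\theta$ locally, and write $\xi=\theta^\sharp$.

\begin{corollary}\label{boost-cor}
Let $\sigma$ be as in Lemma~\ref{stab-lem}, and let $p\in M$. Then $\sigma_p$ and $\theta_p$ are both fixed by some $a=\lambda A$ with $\lambda>1$ and $A\xi=\lambda^b\xi$. In particular, Lemma~\ref{degree-lem} applies to $a$, with these $b$ and $\xi$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{stab-lem} to the pair $(\sigma,\pm\theta)$, and square the resulting element to remove the sign. The equation $a^*\theta=\lambda^{1-b}\theta$ is equivalent to $A\xi=\lambda^b\xi$.
\end{proof}

\section{Towards a parallel null vector field}\label{sec-parallel}

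This section is devoted to the following statement.

\begin{proposition}\label{wave-prop}
We have $b=1$, so that $\theta$ is an ordinary one-form. Moreover, $\PP$ preserves a connection which is locally the Levi-Civita connection of a plane wave metric in $[g]$, with parallel null vector field dual to $\theta$.
\end{proposition}

\begin{lemma}\label{Weyl-lem}
There is a unique Weyl connection $D$ with $D\theta=0$. In particular, $D$ is invariant under $\PP$.
\end{lemma}

\begin{proof}
For the Weyl connection defined by $\Upsilon$, the formulas of Section~\ref{sec-term} give
\[
D\theta=\nabla\theta+J(\Upsilon),\qquad\text{where}\quad J(\Upsilon)=\Upsilon(\xi)\,g-\theta\otimes\Upsilon-b\,\Upsilon\otimes\theta.
\]
The bundle map $J$ is injective. Indeed, in a null frame $(\xi,e_i,U)$, the values of $J(\Upsilon)$ on $(e_1,e_1)$, $(U,e_i)$ and $(U,U)$ are $\Upsilon(\xi)$, $-\Upsilon(e_i)$ and $-(1+b)\Upsilon(U)$.

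The class $\tau$ of $D\theta$ modulo $\im J$ does not depend on $D$. Hence $\pm(\theta,\tau)$ is an invariant section of a bundle associated with $\F$. Its fiber consists of the pairs, up to sign, of a non-zero null covector and a $2$-tensor modulo the corresponding $\im J$. Let $a$ fix $\theta_p$ and $\tau_p$, as in Corollary~\ref{boost-cor}. On $2$-tensors of weight $1-b$ and degree $d$, it multiplies norms by $\lambda^{1+b(d+1)}$. This factor exceeds $1$ for $d\ge-1$. The only remaining degree is $d=-2$, and the tensors of that degree are the multiples of
\[
\theta\otimes\theta=-\tfrac1{1+b}\,J(\theta)\in\im J.
\]
So all eigenvalues of $a$ on the quotient by $\im J$ have modulus greater than $1$, and $\tau_p=0$.

As $p$ is arbitrary, $J(\Upsilon)=-\nabla\theta$ has a unique solution $\Upsilon$. It is smooth and does not depend on the sign of $\theta$.
\end{proof}

Let $R$ be the curvature of $D$. Both $R$ and $DR$ are invariant tensors of weight $2$. Since $M$ is not conformally flat, $R$ is not identically zero, and so it vanishes nowhere. Corollary~\ref{boost-cor}, applied to $\sigma=(R,DR)$, gives at each point a null frame $(\xi,e_i,U)$ in which
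\begin{equation}\label{degrees}
R\ \text{ has degree }-2/b\qquad\text{and}\qquad DR\ \text{ has degree }-3/b.
\end{equation}
Now $R$ and all $D_YR$ lie in $\Lambda^2\otimes(\R g\oplus\Lambda^2)$, where $\Lambda^2=\Lambda^2T_p^*M$. In both factors only the degrees $-1$, $0$, $1$ occur, and the part of degree $-1$ is spanned by the forms $\theta\wedge e_i^\flat$. Hence the negative number $-2/b$ is $-1$ or $-2$, that is, $b=2$ or $b=1$.

\subsection{Case $b=2$}

\begin{lemma}\label{exception-lem}
The case $b=2$ does not occur.
\end{lemma}

\begin{proof}
Suppose that $b=2$. By \eqref{degrees}, $DR=0$ everywhere, and $R$ has degree $-1$ in the chosen frame of $V=T_pM$. Let $\h\subset\co(V)$ be the annihilator of the weighted tensors $\theta_p$ and $R_p$. It contains every $R(Y,Z)$, because $\theta$ and $R$ are parallel. As for any locally symmetric connection, we obtain a Lie algebra $\g=\h\oplus V$, with subalgebra $\h$, by setting
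\[
[K,Y]=KY,\qquad[Y,Z]=-R(Y,Z)\qquad\text{for }K\in\h,\ Y,Z\in V.
\]
Its Jacobi identity consists of $\h\cdot R_p=0$ and the first Bianchi identity.

The element $B=\diag(3,1,\dots,1,-1)$ of $\co(V)$ acts on $k$-tensors of weight $w$ and degree $d$ by the scalar $k-w+2d$. This is zero for $\theta_p$ and $R_p$, so $B\in\h$. The elements of $\h\cap\so(V)$ annihilate $\xi$, and therefore
\[
\h\subset\R B\oplus\so(E)\oplus(\xi\wedge E).
\]
On these summands $\ad_B$ has eigenvalues $0$, $0$, $2$. Hence $\tr_\g\ad_B\ge\tr_VB=n+2>0$.

Let $Y\in E$. Since $R$ has degree $-1$, the endomorphism $R(U,Y)$ preserves $\R\xi$, $E$ and $\R U$. Thus
\[
[U,Y]=cB+K,\qquad c\in\R,\quad K\in\h\cap\so(E).
\]
As $K$ generates a relatively compact group, $\ad_K$ is skew-symmetric for some Euclidean product on $\g$. Both $\ad_K$ and the commutator $\ad_{[U,Y]}$ are then trace-free, so $c=0$. Since $[K,U]=0$, the Killing form $\kappa$ of $\g$ satisfies
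\[
\tr_\g(\ad_K^2)=\kappa(K,[U,Y])=\kappa([K,U],Y)=0.
\]
So $\ad_K=0$, and hence $K=0$. We have shown that $R(U,e_i)=0$ for all $i$.

The two-form $\tr R$ has degree $-1$ and vanishes on the pairs $(U,e_i)$, so it is zero. Therefore $R_p$ takes values in $\so(V)$, and by the Bianchi identity it is symmetric in its two pairs of arguments. In a non-zero component of degree $-1$, one of these pairs must consist of $U$ and some $e_i$. Hence $R_p=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{wave-prop}}
By Lemma~\ref{exception-lem}, $b=1$. So $R$ and $DR$ have degrees $-2$ and $-3$, the lowest possible. This means that
\[
R=\sum_{i,j}R_{ij}\,(\theta\wedge e_i^\flat)\otimes(\theta\wedge e_j^\flat)\qquad\text{and}\qquad D_YR=0\ \text{ for }Y\in\ker\theta.
\]
In particular $\tr R=0$, so $D$ is locally the Levi-Civita connection of a metric in $[g]$. For this metric, the null vector field dual to $\theta$ is parallel by Lemma~\ref{Weyl-lem}, and the two equations above give \eqref{pwdef}.\qed

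\section{Proof of Theorem \ref{maintheo}}

Suppose that neither (1) nor (2) holds. By Proposition~\ref{wave-prop} and Lemma~\ref{Brinkmann-lem}, some coordinate box $\Omega\subset M$ carries a metric \eqref{pw} in the conformal class, with Levi-Civita connection $D$ and with $\theta=\dd t$. A conformal diffeomorphism between connected open subsets of $\Omega$ belongs to $\PP$. It preserves $D$, so its conformal factor is constant, and it preserves $\pm\theta$. It is therefore an admissible homothety. By Proposition~\ref{model-prop}(1), $\Omega$ is an open subset of a homogeneous plane wave $X=X_{S,F}$. Since $\PP$ is transitive, $M$ has an atlas of conformal charts with values in $X$.

Let $f$ be any conformal diffeomorphism between connected open subsets of $X$. Near each point of its domain, we can compose $f$ on both sides with isometries \eqref{isom} to obtain a map between open subsets of $\Omega$. So $f$ is an admissible homothety locally, and hence on its whole domain. By Proposition~\ref{model-prop}(2), it is the restriction of an element of $\Conf(X)$. This applies to the transition maps of the atlas, on each component of their domains. Thus $(M,[g])$ is modeled on $(\Conf(X),X)$.\qed

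\begin{remark}
When (1) and (2) fail, the proof yields a model $X_{S,F}$ defined on all of $\R^{n+2}$, and shows that every conformal transformation of this model is a homothety. This recovers facts obtained in \cite{AG25} and, for vector fields, in \cite{HS}.
\end{remark}

\end{document}
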